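\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Canonical First Integrals of Birkhoff Billiards inside Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Mironov and Yin proved that the billiard inside a convex cone in $\R^n$ over a closed $C^3$ hypersurface with nondegenerate second fundamental form has $2n-1$ first integrals whose values determine the trajectory. Their integrals are continuous, and smooth outside a hypersurface of the phase space.

We construct $2n-2$ first integrals that determine the trajectory, are as smooth as the billiard map on the whole phase space, and satisfy the canonical commutation relations. They identify the space of trajectories symplectically with the complement of the quadric $z_1^2+\dots+z_{n-1}^2=0$ in $\C^{n-1}$. Both their number and their smoothness are optimal. For an analytic convex cone no curvature assumption is needed, and the integrals are analytic. We also characterize the cones that have $2n-2$ everywhere independent integrals determining the trajectory. There are strictly convex $C^2$ and $C^\infty$ cones in which even continuous integrals do not determine it. Finally, every $C^2$ cone, convex or not, has $2n-2$ integrals that determine almost every trajectory, and $n-1$ almost everywhere independent integrals in involution.
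\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A billiard particle travels along straight lines in a domain of $\R^n$ and bounces off its boundary by the mirror law \cite{Bir,Tab}. The classical integrable example is the ellipsoid, which has $n-1$ independent first integrals in involution \cite{MV}. Much of the work on integrable billiards, starting with the Birkhoff conjecture, asks to what extent quadrics are the only examples; see the survey \cite{BM}. Mironov and Yin \cite{MY1} found a large class of unbounded integrable tables that are not quadrics, namely convex cones. Here we determine how many integrals these billiards require, how regular the integrals can be, and which assumptions on the cone are needed.

Let $n\ge3$, and let $B$ be a bounded connected domain in the hyperplane $\mathcal P=\{x^n=1\}\subset\R^n$ with boundary $\gamma$ of class $C^k$. Here $k\in\{2,3,\dots,\infty,\omega\}$, the class $C^\omega$ is the real analytic one, and $k-1=k$ for $k=\infty,\omega$. The particle moves in
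$$
\Omega=\{tp\mid p\in B,\ t>0\}
\qquad\text{and is reflected by}\qquad
K=\{tp\mid p\in\gamma,\ t>0\}.
$$
We call $K$ a {\it $C^k$ cone}, and we call it {\it convex} if $B$ is convex. This term includes no condition of strict convexity or nonzero curvature.

An oriented line is given by its unit direction $v$ and its point $Q$ nearest to the vertex $O$. The lines that miss $O$ form the manifold
$$
\mathcal L=\{(v,Q)\in\R^n\times\R^n\mid |v|=1,\ \langle v,Q\rangle=0,\ Q\ne0\}\subset TS^{n-1}
$$
with the symplectic form $d\lambda$, where $\lambda=\langle Q,dv\rangle$. A {\it chord} is a connected component of the intersection of such a line with $\Omega$. The {\it phase space} $\Psi$ is the set of oriented chords. Nearby chords are parametrized by their lines, so $\Psi$ is a symplectic manifold of dimension $2n-2$, possibly non-Hausdorff. For a convex cone it is an open subset of $\mathcal L$ and coincides with the phase space of \cite{MY1}.

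The billiard map $\mu$ sends a chord that ends transversally on $K$ to the reflected chord. It is of class $C^{k-1}$. A {\it trajectory} is a maximal sequence of chords linked by $\mu$, and a {\it first integral} is a function on $\Psi$ that is constant on trajectories. A family of integrals {\it separates trajectories} if its values on any two different trajectories are different.

Suppose that $K$ is a convex $C^3$ cone and that the second fundamental form of $\gamma$ is nondegenerate. Then every trajectory has finitely many reflections \cite[Theorem 2]{MY1}, as in Sinai's theorem on polyhedral angles \cite{Sin}. The main theorem of \cite{MY1} gives $2n-1$ continuous first integrals that separate trajectories. They are smooth outside the hypersurface formed by the trajectories whose final direction lies on $K$. The same paper constructs $C^1$ integrals, but these vanish identically on that hypersurface. In \cite{MY4} it is shown that $n-1$ of the continuous integrals are independent and in involution outside the hypersurface.

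Our main theorem removes the exceptional hypersurface and the extra integral, and puts the integrals in canonical form.

\begin{theorem}\label{th:main}
Let $K\subset\R^n$ be a convex $C^k$ cone, $k\in\{2,3,\dots,\infty,\omega\}$, in which every trajectory has finitely many reflections. Then there are first integrals $X_1,\dots,X_{n-1},Y_1,\dots,Y_{n-1}$, of class $C^{k-1}$ on all of $\Psi$, with the following properties.

1. $d\lambda=\sum_j dX_j\wedge dY_j$. In other words, at every point of $\Psi$ the integrals are independent and
$$
\{X_i,X_j\}=\{Y_i,Y_j\}=0,\qquad \{X_i,Y_j\}=\delta_{ij}.
$$

2. The map $Z=X+iY$ induces a bijection from the set of all trajectories onto
$$
\mathcal V=\{z\in\C^{n-1}\mid z_1^2+\dots+z_{n-1}^2\neq0\}.
$$
\end{theorem}

In particular, the billiard has $n-1$ integrals in involution with no singular points, and the symplectic manifold of its trajectories does not depend on the cone.

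\begin{corollary}\label{cor}
The conclusions of Theorem \ref{th:main} hold for

1) every convex $C^k$ cone, $k\ge3$, such that $\gamma$ has nondegenerate second fundamental form;

2) every analytic convex cone.
\end{corollary}

\begin{remark}
The number $2n-2$ cannot be lowered, even for continuous integrals. The class $C^{k-1}$ cannot be raised to $C^k$ unless the cone is $C^{k+1}$. See Lemma \ref{lem:opt}.
\end{remark}

Next we drop all assumptions on the cone and ask when a full system of independent integrals exists. Let $\mathcal T=\Psi/\mu$ be the space of trajectories with the quotient topology.

\begin{theorem}\label{th:crit}
For a $C^k$ cone $K\subset\R^n$, $k\in\{2,3,\dots,\infty,\omega\}$, the following conditions are equivalent.

(a) There are $2n-2$ first integrals of class $C^{k-1}$ that are independent at every point of $\Psi$ and separate trajectories.

(b) $K$ is convex, and the continuous first integrals separate trajectories.

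(c) $K$ is convex, and $\mathcal T$ is Hausdorff.

\noindent For an analytic cone these conditions hold if and only if it is convex.
\end{theorem}

It is natural to hope that convexity alone suffices for all $k$. Convex $C^2$ cones may contain trajectories with infinitely many reflections \cite{MY2}. This obstructs the proof in \cite{MY1}, but leaves open whether its conclusion survives. In general it does not.

\begin{theorem}\label{th:ex}
For every $n\ge3$ there is a strictly convex hypersurface $\gamma$ of each of the following two kinds such that the cone over $\gamma$ contains two different trajectories on which every continuous first integral takes the same value:

1) $\gamma$ is $C^2$, and its second fundamental form is nondegenerate everywhere;

2) $\gamma$ is $C^\infty$, and its second fundamental form degenerates at one point only.
\end{theorem}

All these obstructions are confined to a set of measure zero. Call a trajectory {\it regular} if it consists of finitely many chords, the first comes from infinity with direction in $-\Omega$, and the last goes to infinity with direction in $\Omega$.

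\begin{theorem}\label{th:all}
Let $K\subset\R^n$ be any $C^k$ cone, $2\le k\le\infty$, convex or not. The regular trajectories fill an open set $\Psi_{\rm reg}\subset\Psi$ of full measure, and the following holds.

1. There is a first integral $\mathcal I:\Psi\to\R^{2n-2}$ of class $C^{k-1}$ that vanishes exactly outside $\Psi_{\rm reg}$, has rank $2n-2$ on $\Psi_{\rm reg}$, and separates regular trajectories.

2. There are $n-1$ first integrals of class $C^{k-1}$ on $\Psi$ that are in involution and are independent on an open set of full measure.
\end{theorem}

\begin{remark}
Our integrals are not claimed to be polynomial in the velocity or to extend smoothly to the boundary of $\Psi$. Also, if $\mathcal T$ is Hausdorff but some trajectory has infinitely many reflections, we do not know whether the integrals in Theorem \ref{th:crit}(a) can be chosen canonical.
\end{remark}

The proof of Theorem \ref{th:main} starts from two ideas of Mironov and Yin. One is the gluing of boundary vectors by reflection, which they carry out continuously in \cite{MY1}. The other is to read off a trajectory at its point nearest to the vertex, as they do for geodesics on cones in \cite{MY3}. The new step is to make the gluing smooth and symplectic and to conjugate it to the gluing for a half-space, where the quotient can be computed explicitly.

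Section 2 relates the billiard map to the geodesic flow on the sphere and treats reflections in analytic cones. Theorems \ref{th:main} and \ref{th:crit} are proved in Section 3, Theorem \ref{th:ex} in Section 4, and Theorem \ref{th:all} in Section 5.

\section{Reflections inside Cones}

Put $m=n-1$, $D=\Omega\cap S^m$, $\Gamma=K\cap S^m$ and $R=|Q|$. For $w\in K$ let $n_w$ be the inward unit normal, and let $s_w$ be the linear reflection in $n_w^\perp$. Since $s_w$ fixes $O$, the function $R$ is a first integral \cite[Theorem 1]{MY1}.

The {\it dilations} act on $\mathcal L$ by $(v,Q)\mapsto(v,tQ)$ and on $\C^m$ by $z\mapsto\sqrt t\,z$, where $t>0$. Invariant sets are called {\it conic}, and equivariant maps {\it homogeneous}. The round metric identifies $\mathcal L$ with $T^*S^m$ minus the zero section, and $\lambda$ with the tautological form.

We use two standard facts without further comment. First, pullback by a $C^1$ map commutes with $d$ in the sense of distributions, so a $C^1$ map that preserves $\lambda$ is symplectic. Second, a $C^1$ map that embeds a submanifold and has invertible differential along it is a diffeomorphism on a neighborhood of that submanifold. For a homogeneous map and a conic submanifold, the neighborhood can be taken conic.

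\subsection{The billiard map and the geodesic flow}

The unit speed geodesic flow of the sphere acts on $\mathcal L$ by
$$
g^\alpha(v,Q)=\Bigl(v\cos\alpha+\frac QR\sin\alpha,\ Q\cos\alpha-Rv\sin\alpha\Bigr).
$$
Treating $\alpha$ as a variable, one computes
\begin{equation}\label{eq:g}
(g^\alpha)^*\lambda=\lambda+R\,d\alpha .
\end{equation}
Let $c_l(\alpha)\in S^m$ be the first component of $g^\alpha l$. The points of the line $l=(v,Q)$ are
\begin{equation}\label{eq:pt}
Q+(R\cot\alpha)\,v=\frac{R}{\sin\alpha}\,c_l(\alpha),\qquad 0<\alpha<\pi .
\end{equation}
We call $\alpha$ the {\it parameter} of the point (\ref{eq:pt}). It is the angle between the position vector and $v$. It decreases as the particle moves and does not jump at reflections.

We denote a chord and its line by the same letter, and write $J(l)\subset(0,\pi)$ for the open interval of parameters of a chord $l$. Define the following subsets of $\mathcal L$:
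$$
E=\{v\in D\},\qquad
\Delta_\pm=\{v\in\Gamma,\ \pm\langle Q,n_v\rangle>0\},\qquad
\Lambda=\{v\in\Gamma,\ \langle Q,n_v\rangle=0\},
$$
and put $\Delta=\Delta_+\cup\Delta_-$. The map $g^\alpha$ identifies the open set $\Psi_\alpha=\{l\in\Psi\mid\alpha\in J(l)\}$ with $E$. The sets $\Psi_\alpha$ with rational $\alpha$ cover $\Psi$.

The flow is transversal to $\Delta$. Hence $(t,w,\xi)\mapsto g^t(w,\xi)$ is a diffeomorphism from a conic neighborhood of $\{0\}\times\Delta$ in $\R\times\Delta$ onto a conic neighborhood of $\Delta$ in $\mathcal L$. Take the first neighborhood invariant under $(t,w,\xi)\mapsto(t,w,s_w\xi)$, and on the second one define
$$
\sigma\bigl(g^t(w,\xi)\bigr)=g^t(w,s_w\xi).
$$
The restriction of $\sigma$ to $\Delta_+$ is the gluing map of \cite{MY1}.

\begin{lemma}\label{lem:sigma}
1) The map $\sigma$ is a homogeneous $C^{k-1}$ involution. It exchanges $\Delta_+$ and $\Delta_-$ and preserves $\lambda$.

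2) Let a chord $l$ end transversally at a point with parameter $\alpha$. Then $g^\alpha l\in\Delta_+$, and for all $(l',\alpha')$ close to $(l,\alpha)$
\begin{equation}\label{eq:mu}
g^{\alpha'}\mu(l')=\sigma(g^{\alpha'}l').
\end{equation}
In particular, $\mu$ is a $C^{k-1}$ diffeomorphism between open subsets of $\Psi$, and it preserves $\lambda$.
\end{lemma}

\begin{proof}
1) By (\ref{eq:g}), in the coordinates $(t,w,\xi)$ we have $\lambda=|\xi|\,dt+\langle\xi,dw\rangle$. This form does not change when $\xi$ is replaced by $s_w\xi$, because $\langle n_w,dw\rangle=0$. The other assertions follow from the definition.

2) The curve $c_l$ enters $D$ transversally as the parameter increases through $\alpha$, so $g^\alpha l\in\Delta_+$. A nearby chord $l'=(v,Q)$ ends at a parameter $\beta$ close to $\alpha$. Write $g^\beta l'=(w,\xi)$. Then $\mu(l')=(s_wv,s_wQ)$. The isometry $s_w$ commutes with the flow and fixes $w$, so $g^\beta\mu(l')=(w,s_w\xi)$. Applying $g^{\alpha'-\beta}$ gives (\ref{eq:mu}). Thus $\mu=g^{-\alpha}\sigma g^\alpha$ near $l$. Finally, $\mu$ is injective because a reflection can be reversed.
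\end{proof}

It follows that the radial projection of a trajectory, parametrized by $\alpha$, is a unit speed billiard trajectory in the spherical domain $D$. Conversely, if $c(\alpha)$ is such a spherical trajectory on a subinterval of $(0,\pi)$, then $Rc(\alpha)/\sin\alpha$ is a piece of a trajectory in the cone. This correspondence is classical; compare \cite{Sin,MY3}.

\subsection{Trajectories inside analytic cones}

The next lemma is an instance of the principle of Melrose and Sj\"ostrand that reflections do not accumulate at a tangency of finite order (\cite{MS}, \cite[\S24.3]{Hor}). We include an energy argument of their type for the case we need.

\begin{lemma}\label{lem:fin}
Every trajectory inside an analytic convex cone has finitely many reflections.
\end{lemma}

\begin{proof}
Suppose not. Projecting to the sphere, and shifting and possibly reversing the parameter, we get a unit speed billiard trajectory $c(t)$, $0<t\le t_0$, in $D$ with transversal reflections at times $t_j\downarrow0$. It has a limit $c(0)\in\Gamma$. Below we decrease $t_0$ when necessary.

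Take Fermi coordinates $(r,y)$ near $c(0)$, where $r$ is the signed distance to $\Gamma$, positive in $D$. Let $\zeta$ consist of $y$ and the momenta conjugate to $y$. Between reflections
$$
\ddot r=-a(r,\zeta),\qquad \dot\zeta=b(r,\zeta),
$$
with analytic $a$ and $b$. At a reflection $\zeta$ is continuous and $\dot r$ changes sign. Since $\zeta$ is bounded, it is Lipschitz and has a limit $\zeta(0)$. The function $|\dot r|$ is continuous, and it vanishes somewhere between any two reflections. Therefore
\begin{equation}\label{eq:rdot}
|\dot r(t)|\le\int_0^t|a(r,\zeta)|\,ds .
\end{equation}

Let $\zeta_0$ solve $\dot\zeta_0=b(0,\zeta_0)$ with $\zeta_0(0)=\zeta(0)$. As $\dot r\to0$, this solution describes a unit speed geodesic of $\Gamma$. Its normal curvature in the sphere is $\kappa(t)=a(0,\zeta_0(t))$, and $\kappa\ge0$ by convexity. If $\kappa\equiv0$, then $\Gamma$ contains an arc of a great circle. Being closed and analytic, it then contains the whole circle, which is impossible in an open hemisphere. Hence $\kappa(t)=\kappa_0t^d(1+O(t))$ with $\kappa_0>0$ and $d\ge0$. In particular, $\dot\kappa\le(d+\frac12)\kappa/t$ for small $t>0$.

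Put $M(t)=\sup_{(0,t]}|\dot r|$. Then $r(t)\le tM(t)$, and Gronwall's inequality gives $|\zeta(t)-\zeta_0(t)|\le Ct^2M(t)$. So along the trajectory
$$
|a-\kappa|\le C'tM(t).
$$
Together with (\ref{eq:rdot}) this gives $M(t)\le\int_0^t\kappa+C't^2M(t)$, whence $M(t)=O(t^{d+1})$.

Consider the continuous function $e=\frac12\dot r^2+\kappa r$, and let $e^*(t)=\sup_{(0,t]}e$. We have $e^*=O(t^{2d+2})$ and $M^2\le2e^*$. Between reflections
$$
\dot e=\dot r(\kappa-a)+\dot\kappa r\le 2C'te^*+\frac{d+\frac12}{t}\,e\le\frac{d+1}{t}\,e^* .
$$
Hence $e^*(t)\le(d+1)\int_0^te^*(s)\,ds/s$. The finite number $L=\sup_{0<t\le t_0}t^{-2d-2}e^*(t)$ therefore satisfies $L\le L/2$, so $e\equiv0$. But $e(t_j)>0$ by transversality.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{th:main}, by \cite[Theorem 2]{MY1} in case 1) and by Lemma \ref{lem:fin} in case 2).

\section{Integrability}

On $\C^m$, with $z=X+iY$, let
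$$
\lambda_0=\tfrac12\bigl(\langle X,dY\rangle-\langle Y,dX\rangle\bigr),\qquad d\lambda_0=\sum_jdX_j\wedge dY_j .
$$
In Sections 3.2 and 3.3 the cone is convex and $2\le k\le\infty$. We fix a smooth function $\chi:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ near $0$.

\subsection{The half-space}

Our model is the hemisphere $D^0=\{v^n>0\}$. Let $E^0,\Delta^0_\pm,\Lambda^0$ be the corresponding subsets of $\mathcal L$; thus $\Lambda^0=\{v^n=Q^n=0\}$. The involution $\sigma_0$ of the model is defined globally. It changes the signs of $v^n$ and $Q^n$. The formula below is adapted to the Milnor fibration of the polynomial $\sum z_j^2$ \cite{Mil}, a classical open book of the standard contact sphere.

\begin{lemma}\label{lem:model}
There is a homogeneous analytic map $F_0:\mathcal L\setminus\Lambda^0\to\mathcal V$ such that $F_0^*\lambda_0=\lambda$, $F_0\circ\sigma_0=F_0$, and $F_0$ maps $E^0\cup\Delta^0_+$ bijectively onto $\mathcal V$.
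\end{lemma}

\begin{proof}
An oriented great circle that does not lie in the equator crosses it upwards exactly once, and does so transversally. So every point of $\mathcal L\setminus\Lambda^0$ has a unique representation
$$
g^\theta\bigl((w,0),\,R(\eta,h)\bigr),\qquad h=\sqrt{1-|\eta|^2},
$$
where $\theta\in\R/2\pi\mathbb Z$, $R>0$, $w\in S^{m-1}$, and $\eta\in\R^m$ satisfies $\eta\perp w$, $|\eta|<1$. These are analytic coordinates. The set $E^0\cup\Delta_+^0$ is given by $0\le\theta<\pi$. Since $g^\pi=-\mathrm{id}$, the map $\sigma_0$ is $(\theta,w,\eta)\mapsto(\theta+\pi,-w,-\eta)$. By (\ref{eq:g}), $\lambda=R\,d\theta+R\langle\eta,dw\rangle$.

Define
$$
F_0=e^{i\theta}(a+ib),\qquad a=\sqrt{R(1+h)}\;w,\qquad b=-\sqrt{\frac R{1+h}}\;\eta .
$$
This map is homogeneous and $\sigma_0$-invariant. We have $\langle a,b\rangle=0$, $|a|^2=R(1+h)$ and $|b|^2=R(1-h)$. Hence
$$
F_0^*\lambda_0=\tfrac12\bigl(|a|^2+|b|^2\bigr)d\theta-\langle b,da\rangle=R\,d\theta+R\langle\eta,dw\rangle=\lambda,
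$$
and the sum of the squares of the components of $F_0$ is $2Rhe^{2i\theta}\ne0$.

Conversely, for $z\in\mathcal V$ there is a unique $\theta\in[0,\pi)$ with $e^{-2i\theta}\sum z_j^2>0$. Then $e^{-i\theta}z=a+ib$ with $a\perp b$ and $|a|>|b|$. Such a pair $(a,b)$ comes from exactly one triple $(R,w,\eta)$.
\end{proof}

\subsection{Reduction to the half-space}

We first conjugate $\sigma$ to $\sigma_0$ on $\Delta$. Then we correct the conjugacy so that it holds in a neighborhood of $\Delta$. Both steps have to be done without losing derivatives.

\begin{lemma}\label{lem:phi}
There is a $C^k$ diffeomorphism $\phi$ from a neighborhood of $\overline D$ in $S^m$ onto a neighborhood of $\overline{D^0}$ such that $\phi(D)=D^0$ and $d\phi(n_w)$ is orthogonal to the equator for all $w\in\Gamma$.
\end{lemma}

\begin{proof}
The radial function of the convex domain $B$ with respect to an interior point is $C^k$. So a radial $C^k$ diffeomorphism of $\mathcal P$, which we take to be a homothety near that point, maps $B$ onto a ball. This gives a map $\phi_1$ with all the required properties except the last one.

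Near the equator use coordinates $(y,t)$, where $y\in S^{m-1}$ and $t$ is the latitude. The vectors $d\phi_1(n_w)$ are positive multiples of $\partial_t+V(y)$, where $V$ is a $C^{k-1}$ vector field on $S^{m-1}$. Extend $V$ to a $C^{k-1}$ map $\R^m\to\R^m$. Take $\varphi\in C_c^\infty(\R^m)$ with integral $1$, and put
$$
U(y,t)=t\int V(y+tz)\varphi(z)\,dz .
$$
Integration by parts gives
$$
\partial_{y_j}U=-\int V(y+tz)\,\partial_j\varphi\,dz,\qquad
\partial_tU=\int V(y+tz)\bigl(\varphi-\operatorname{div}(z\varphi)\bigr)dz .
$$
Hence $U\in C^k$, and at $t=0$ we have $U=0$, $\partial_yU=0$, $\partial_tU=V$. Define
$$
\phi_2(y,t)=\left(\frac{y-\chi(t/\varepsilon)U(y,t)}{|y-\chi(t/\varepsilon)U(y,t)|},\ t\right).
$$
For small $\varepsilon$ this map is $C^1$-close to the identity on each sphere $t=\mathrm{const}$, and it is the identity for $|t|\ge\varepsilon$. So it is a $C^k$ diffeomorphism of $S^m$. It fixes the equator pointwise and takes $\partial_t+V$ to $\partial_t$ there. Put $\phi=\phi_2\circ\phi_1$.
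\end{proof}

The next proof cuts off a generating function, a device also used for smoothing symplectic maps \cite{Zeh}. Let
$$
W=\{(v,Q)\in\mathcal L\mid v^n>0\}\setminus\Lambda .
$$

\begin{lemma}\label{lem:cut}
Let $G$ be a homogeneous $C^{k-1}$ map from a conic neighborhood of $\Delta_-$ to $\mathcal L$ that preserves $\lambda$ and fixes every point of $\Delta_-$. Then there is a homogeneous $C^{k-1}$ diffeomorphism $\widetilde G$ of $W$ that preserves $\lambda$, coincides with $G$ near $\Delta_-$, is the identity near $\Delta_+$, and maps $E$ onto $E$.
\end{lemma}

\begin{proof}
Central projection identifies the upper hemisphere with $\mathcal P\cong\R^m$, the domain $D$ with $B$, and $\Gamma$ with $\gamma$. Let $(x,p)$ be the corresponding cotangent coordinates, so that $\lambda=\langle p,dx\rangle$. Let $\rho(x)$ be a $C^k$ defining function of $\gamma$. Write $G(x,p)=(y,q)$.

{\it Step 1: the generating function.} At a point of $\Delta_-$ the differential $dG$ is the identity on $\ker d\rho$. So $dG(\xi)=\xi+d\rho(\xi)\zeta$ for some vector $\zeta$. Since $dG$ is symplectic, $\zeta$ is skew-orthogonal to $\ker d\rho$, that is, $\zeta=(0,a\nabla\rho)$ for a number $a$. Thus
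\begin{equation}\label{eq:dG}
dy=dx,\qquad dq=dp+a\,\nabla\rho\;d\rho\qquad\text{at the points of }\Delta_- .
\end{equation}
Therefore $(x,p)\mapsto(x,q)$ is a diffeomorphism from a conic neighborhood of $\Delta_-$ onto another such neighborhood $U$. We may assume that $U\subset W$ and $U\cap\{\rho=0\}=\Delta_-$.

On $U$ put $S(x,q)=\langle y-x,q\rangle$. From $\langle q,dy\rangle=\langle p,dx\rangle$ we get $dS=\langle p-q,dx\rangle+\langle y-x,dq\rangle$, that is,
\begin{equation}\label{eq:gen}
p=q+S_x,\qquad y=x+S_q .
\end{equation}
So $S$ is of class $C^k$, and it is homogeneous of degree one in $q$. By (\ref{eq:dG}) and (\ref{eq:gen}), $S$, $dS$ and $d(S_q)$ all vanish at the points of $\Delta_-$.

{\it Step 2: the cut-off.} The set $\Delta_-$ is closed in $W$. Choose smooth functions $\beta_1,\beta_2,\dots$, homogeneous of degree zero, whose sum is $1$ near $\Delta_-$. We require their supports to lie in $U$, to be compact modulo dilations, and to form a locally finite family in $W$. Put
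$$
S^j=\chi(\rho(x)/\varepsilon_j)\,\beta_jS,
$$
extended by zero to $\R^m\times(\R^m\setminus0)$.

Fix $j$ and let $f=\beta_jS$. By Step 1, uniformly on $\{|q|=1\}$ as $\rho\to0$,
$$
f=O(\rho^2),\qquad f_x=O(|\rho|),\qquad f_q=o(|\rho|),\qquad f_{qx}=o(1).
$$
Consequently the three quantities
$$
S^j_x=\chi f_x+\varepsilon_j^{-1}\chi' f\,\nabla\rho,\qquad
S^j_q=\chi f_q,\qquad
S^j_{qx}=\chi f_{qx}+\varepsilon_j^{-1}\chi' f_q\otimes\nabla\rho
$$
tend to zero uniformly on $\{|q|=1\}$ as $\varepsilon_j\to0$. Choose $\varepsilon_j$ so that their norms there are at most $2^{-j-1}$. The bound for $S^j_{qx}$ then holds for all $q\neq0$, by homogeneity.

The sum $\widetilde S=\sum_jS^j$ is locally finite on $W$, and hence is $C^k$ on $W$. It equals $S$ near $\Delta_-$ and vanishes near $\Delta_+$.

{\it Step 3: the global map.} On $\R^m\times(\R^m\setminus0)$ consider
$$
A_1(x,q)=\Bigl(x,\ q+\sum_jS^j_x\Bigr),\qquad A_2(x,q)=\Bigl(x+\sum_jS^j_q,\ q\Bigr).
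$$
For fixed $x$ the map $q\mapsto\sum S^j_x$, extended by zero at $q=0$, is $\frac12$-Lipschitz on $\R^m$. For fixed $q$ the same is true of $x\mapsto\sum S^j_q$. By the contraction principle, $A_1$ and $A_2$ are bijections. They fix every point with $x\in\gamma$, so they restrict to bijections of $W$. On $W$ they are $C^{k-1}$ with invertible differentials. Thus $\widetilde G=A_2\circ A_1^{-1}$ is a homogeneous $C^{k-1}$ diffeomorphism of $W$.

By (\ref{eq:gen}), $\widetilde G=G$ near $\Delta_-$. Near $\Delta_+$ it is the identity. It preserves $\lambda$ because, by Euler's identity,
$$
A_2^*\lambda-A_1^*\lambda=\langle q,d\widetilde S_q\rangle-\langle\widetilde S_x,dx\rangle
=d\bigl(\langle q,\widetilde S_q\rangle-\widetilde S\bigr)=0 .
$$
Finally, $A_1$ does not change $x$. For fixed $q$, the first component of $A_2$ is a homeomorphism of $\R^m$ that fixes $\gamma$, so it preserves the bounded component $B$ of $\R^m\setminus\gamma$. Hence $\widetilde G(E)=E$.
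\end{proof}

\begin{lemma}\label{lem:F}
There is a homogeneous $C^{k-1}$ local diffeomorphism $F$ from a conic neighborhood of $E\cup\Delta$ in $\mathcal L$ to $\mathcal V$ such that

1) $F^*\lambda_0=\lambda$;

2) $F\circ\sigma=F$ in a neighborhood of $\Delta$;

3) $F$ maps $E\cup\Delta_+$ bijectively onto $\mathcal V$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the cotangent lift of the map $\phi$ from Lemma \ref{lem:phi}. It is a homogeneous $C^{k-1}$ diffeomorphism that preserves $\lambda$ and maps $E,\Delta_\pm,\Lambda$ onto $E^0,\Delta^0_\pm,\Lambda^0$. On $\Delta$, the map $\sigma$ keeps the restriction of a covector to $T\Gamma$ and changes the sign of its restriction to the normal line. Since $\phi$ takes normal lines to normal lines, $\Phi\sigma=\sigma_0\Phi$ on $\Delta$.

So Lemma \ref{lem:cut} applies to $G=\Phi^{-1}\sigma_0\Phi\sigma$. Put
$$
F=F_0\circ\Phi\circ\widetilde G .
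$$
Properties 1) and 3) follow from Lemmas \ref{lem:model} and \ref{lem:cut}, and 1) implies that $F$ is a local diffeomorphism. Near $\Delta_+$ we have
$$
F\sigma=F_0\Phi G\sigma=F_0\sigma_0\Phi=F_0\Phi=F .
$$
As $\sigma$ is an involution, $F\sigma=F$ also holds near $\Delta_-$.
\end{proof}

\subsection{The space of trajectories}

Here the number of reflections need not be finite. Let $[l]\in\mathcal T$ be the trajectory of a chord $l$. The projection $l\mapsto[l]$ is open, because $\mu$ is a homeomorphism between open sets. It is injective on each $\Psi_\alpha$, because different chords of one trajectory have disjoint intervals $J(l)$. The resulting charts are locally related by powers of $\mu$. Hence $\mathcal T$ is a second countable $C^{k-1}$ manifold, possibly non-Hausdorff. The function $R$, the form $\lambda$ and the dilations descend to it.

By convexity, every endpoint of a chord is a transversal intersection with $K$. So the parameters of all points of a trajectory $\tau$, reflection points included, form an open interval $J(\tau)\subset(0,\pi)$. If $\tau$ has finitely many reflections, then $J(\tau)=(0,\pi)$. Put
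$$
\mathcal A=\{(\tau,\alpha)\in\mathcal T\times(0,\pi)\mid\alpha\in J(\tau)\}.
$$
For $(\tau,\alpha)\in\mathcal A$ there is exactly one chord $l$ of $\tau$ with $g^\alpha l\in E\cup\Delta_+$. It is the chord that contains the point with parameter $\alpha$ or ends there. Using this chord, define
$$
\Theta(\tau,\alpha)=\bigl(F(g^\alpha l),\ \alpha\bigr).
$$

\begin{lemma}\label{lem:Theta}
The set $\mathcal A$ is open, and $\Theta:\mathcal A\to\mathcal V\times(0,\pi)$ is a homogeneous $C^{k-1}$ diffeomorphism. If $g^\alpha l\in E\cup\Delta_+$, then for all $(l',\alpha')$ close to $(l,\alpha)$
\begin{equation}\label{eq:loc}
\Theta([l'],\alpha')=\bigl(F(g^{\alpha'}l'),\ \alpha'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $g^\alpha l\in E$, then $g^{\alpha'}l'\in E$, so $([l'],\alpha')\in\mathcal A$ and (\ref{eq:loc}) is the definition.

Let $g^\alpha l\in\Delta_+$. Then $\alpha'$ lies in $J(l')$, or in $J(\mu(l'))$, or is the common endpoint of these intervals. So again $([l'],\alpha')\in\mathcal A$. Formula (\ref{eq:loc}) needs checking only in the second case. There (\ref{eq:mu}) and Lemma \ref{lem:F} give
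$$
F\bigl(g^{\alpha'}\mu(l')\bigr)=F\bigl(\sigma(g^{\alpha'}l')\bigr)=F(g^{\alpha'}l').
$$

Thus $\mathcal A$ is open and $\Theta$ is a local $C^{k-1}$ diffeomorphism. For fixed $\alpha$, the map $e\mapsto[g^{-\alpha}e]$ is a bijection from $E\cup\Delta_+$ onto $\{\tau\mid\alpha\in J(\tau)\}$. By Lemma \ref{lem:F}, $\Theta$ is therefore bijective. It is homogeneous because $F$ and $g^\alpha$ are.
\end{proof}

We shall also use the hypersurfaces
$$
N=\{R=1\}\subset\mathcal T,\qquad N_0=\{z\in\mathcal V\mid|z|=1\}.
$$
The dilations identify $\mathcal T$ with $N\times\R_{>0}$ and $\mathcal V$ with $N_0\times\R_{>0}$.

\subsection{Construction of the canonical integrals}

We now prove Theorem \ref{th:main}. Under its assumptions $\mathcal A=\mathcal T\times(0,\pi)$.

{\it The case $k\le\infty$.} Define $Z:\mathcal T\to\mathcal V$ by $\Theta(\tau,\pi/2)=(Z(\tau),\pi/2)$. By Lemma \ref{lem:Theta}, $Z$ is a homogeneous $C^{k-1}$ diffeomorphism. By (\ref{eq:loc}), as a function on $\Psi$ it locally equals $F\circ g^{\pi/2}\circ\mu^j$ for some integer $j$. Hence $Z^*\lambda_0=\lambda$, and both assertions of the theorem follow.

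{\it The case $k=\omega$.} We approximate the smooth solution by an analytic map and then correct that map; compare \cite{KL}. We need two facts about Hausdorff second countable analytic manifolds \cite[Chapter 2, \S\S1, 5]{Hir}. In the strong $C^\infty$ topology, analytic maps are dense among smooth maps, and diffeomorphisms form an open set.

The manifold $\mathcal T$ is now analytic, since $\mu$ is. The case $k=\infty$ shows that it is Hausdorff and provides a smooth map $Z$. On $\mathcal T=N\times\R_{>0}$ we have $\lambda=R\vartheta$, where $\vartheta$ is an analytic contact form on $N$. The map $f=Z/|Z|:N\to N_0$ is a smooth diffeomorphism, and $f^*\lambda_0=h\vartheta$ with $h=|Z|^{-2}>0$.

Approximate $f$ by an analytic diffeomorphism $f_1$, and $h$ by a positive analytic function $h_1$. The analytic form $\vartheta_1=h_1^{-1}f_1^*\lambda_0$ can be made arbitrarily close to $\vartheta$ in the strong $C^1$ topology. Fix a complete Riemannian metric on $N$. If the approximation is close enough, then all the forms $\vartheta_t=\vartheta+t(\vartheta_1-\vartheta)$, $0\le t\le1$, are contact, and the vector fields $V_t$ defined by
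$$
V_t\in\ker\vartheta_t,\qquad
\bigl(d\vartheta_t(V_t,\cdot)+\vartheta_1-\vartheta\bigr)\big|_{\ker\vartheta_t}=0
$$
have length at most $1$. These fields are analytic. So their flow $\varphi_t$ exists for $0\le t\le1$ and consists of analytic diffeomorphisms of $N$.

As in Gray's stability theorem \cite[\S2.2]{Gei}, Cartan's formula shows that $\frac d{dt}\varphi_t^*\vartheta_t$ is a multiple of $\varphi_t^*\vartheta_t$. Hence $\varphi_1^*\vartheta_1$ is a positive multiple of $\vartheta$. The analytic diffeomorphism $f_2=f_1\circ\varphi_1:N\to N_0$ therefore satisfies $f_2^*\lambda_0=h_2\vartheta$ with a positive analytic function $h_2$. The map
$$
\sqrt{R/h_2}\;f_2:\ \mathcal T\to\mathcal V
$$
is an analytic diffeomorphism that pulls $\lambda_0$ back to $R\vartheta=\lambda$. Taking it in place of $Z$ finishes the proof of Theorem \ref{th:main}.

\subsection{Optimality and the criterion}

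\begin{lemma}\label{lem:opt}
Let $K$ be a convex $C^2$ cone.

1) Fewer than $2n-2$ continuous first integrals cannot separate trajectories.

2) If there are $2n-2$ everywhere independent first integrals of class $C^r$, $r\ge1$, then $K$ is of class $C^{r+1}$.
\end{lemma}

\begin{proof}
1) Such integrals would map the $(2n-2)$-dimensional manifold $\Psi_{\pi/2}$ continuously and injectively into a Euclidean space of smaller dimension. This contradicts invariance of domain.

2) The integrals form a local $C^r$ diffeomorphism $\mathcal I$ with $\mathcal I\circ\mu=\mathcal I$, so $\mu$ is $C^r$. Consider a beam of lines with a fixed direction $v$ that hits $K$ transversally near a given point. Near this point $K$ is the graph of a function of $Q\in v^\perp$. If $v'$ is the reflected direction, the unit normal to this graph is $(v'-v)/|v'-v|$, which is a $C^r$ function of $Q$. Hence the graph is $C^{r+1}$.
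\end{proof}

\begin{lemma}\label{lem:nonconv}
If a $C^2$ cone is not convex, then at some point of $\Psi$ the differentials of all $C^1$ first integrals span a space of dimension at most $2n-3$.
\end{lemma}

\begin{proof}
A connected $C^2$ domain whose boundary has nonnegative second fundamental form is convex. So there are a point $p\in\gamma$ and a unit vector $e\in T_p\gamma$ with negative normal curvature. Write $\Omega=\{\rho>0\}$ near $p$, with $\nabla\rho(p)=n_p$. Choose $\delta>0$ such that, in the ball of radius $2\delta$ about $p$, we have $\langle\nabla\rho,n_p\rangle>0$ and $\rho$ is strictly convex along all lines with direction close to $e$.

Let $l_\varepsilon$ be the line through $p$ with direction $e\cos\varepsilon+n_p\sin\varepsilon$. The line $l_0$ carries two chords that meet at $p$ and contain the points $p\pm\delta e$. Near these chords a $C^1$ first integral is given by two $C^1$ functions $I_\pm$, both defined in a neighborhood of $l_0$ in $\mathcal L$.

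For small $\varepsilon>0$ the segment $p+\varepsilon n_p+te$, $|t|\le\delta$, lies in $\Omega$. So $I_+=I_-$ in a neighborhood of its line. Letting $\varepsilon\to0$, we see that $I_+$ and $I_-$ have the same value and the same differential at $l_0$.

By the convexity of $\rho$, for small $\varepsilon>0$ the chord of $l_{-\varepsilon}$ that passes near $p-\delta e$ ends at $p$. It is reflected into the chord of $l_\varepsilon$ that passes near $p+\delta e$. Hence $I_-(l_{-\varepsilon})=I_+(l_\varepsilon)$. Differentiating at $\varepsilon=0$ gives $-dI_+(\xi)=dI_+(\xi)$, where $\xi=\frac d{d\varepsilon}l_\varepsilon|_{\varepsilon=0}$. Thus the differential of every $C^1$ integral annihilates the nonzero vector $\xi$.
\end{proof}

We can now prove Theorem \ref{th:crit}. Lemma \ref{lem:nonconv} gives (a)$\Rightarrow$(b). A space whose points are separated by continuous functions is Hausdorff, which gives (b)$\Rightarrow$(c). For $k=\omega$, convexity implies (a) by Corollary \ref{cor}. It remains to prove (c)$\Rightarrow$(a) for $k\le\infty$.

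Let $\mathcal A_1=\mathcal A\cap(N\times(0,\pi))$. Dividing by the dilations in Lemma \ref{lem:Theta}, we get $C^{k-1}$ diffeomorphisms
$$
\mathcal A_1\cong N_0\times(0,\pi)\cong\mathcal V .
$$
On the other hand, $\mathcal A_1$ is an open subset of $N\times\R$ whose fibers $J(\tau)$ are nonempty intervals. Since $N$ is Hausdorff and second countable, it is metrizable and admits $C^{k-1}$ partitions of unity. Patching locally constant functions, we obtain a $C^{k-1}$ function $a$ on $N$ with $a(\tau)\in J(\tau)$.

Fix a metric on $N$, and let $\delta$ be the distance to the complement of $\mathcal A_1$ in $N\times\R$. Choose a $C^{k-1}$ function $b\ge1/\delta$ on $\mathcal A_1$. Its integral along $J(\tau)$ diverges at both ends. Therefore
$$
(\tau,\alpha)\mapsto\Bigl(\tau,\ \int_{a(\tau)}^\alpha b(\tau,t)\,dt\Bigr)
$$
is a $C^{k-1}$ diffeomorphism $\mathcal A_1\to N\times\R\cong\mathcal T$. Altogether, $\mathcal T$ is $C^{k-1}$ diffeomorphic to the open set $\mathcal V\subset\R^{2n-2}$. The components of this diffeomorphism are the integrals required in (a).

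\section{Trajectories That Integrals Cannot Separate}

Here we prove Theorem \ref{th:ex}. We first build symmetric cones in which reflections accumulate, by the method of Halpern \cite{Hal}. For $C^2$ cones this method was used in \cite{MY2}, and accumulation at a flat point of a smooth planar table goes back to Taylor \cite{Tay}. We then show that the symmetry makes $\mathcal T$ non-Hausdorff.

\subsection{Construction of the cones}

First let $n=3$. Transfer the spherical metric to $\mathcal P$ by central projection. Its geodesics are straight lines, and at $a=(0,0,1)$ it agrees with the Euclidean metric.

Put $\kappa(x)=1$ in case 1). In case 2) put $\kappa(x)=e^{-1/\sqrt{|x|}}$, with $\kappa(0)=0$. Define $f_0$ by $f_0''=\kappa$ and $f_0(0)=f_0'(0)=0$, and let
$$
x_j=1/j,\qquad \delta_j=1/j^2,\qquad \kappa_j=\kappa(x_j),\qquad a_j=(x_j,f_0(x_j),1).
$$
In both cases $|x_{j\pm1}-x_j|=\delta_j(1+o(1))$, and $\kappa=\kappa_j(1+o(1))$ on $[x_{j+1},x_{j-1}]$. So the segments $a_{j-1}a_j$ and $a_ja_{j+1}$ have slopes
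$$
t_j^\pm=f_0'(x_j)\pm\tfrac12\kappa_j\delta_j(1+o(1)).
$$
Let $\theta_j(t)$ be the oriented spherical angle at $a_j$ between the directions of slope $0$ and slope $t$. Then $\theta_j\to\arctan$ in $C^1[-1,1]$. The mirror at $a_j$ that reflects the first segment into the second has the slope $t_j$ determined by $2\theta_j(t_j)=\theta_j(t_j^+)+\theta_j(t_j^-)$. Hence $t_j=\frac12(t_j^++t_j^-)+o(t_j^+-t_j^-)$, that is,
$$
t_j=f_0'(x_j)+\varepsilon_j,\qquad \varepsilon_j=o(\kappa_j\delta_j).
$$

Take $b\in C_c^\infty(-\frac14,\frac14)$ with $b(0)=0$ and $b'(0)=1$, and put
$$
f(x)=f_0(x)+\sum_{j\ge j_0}\varepsilon_j\delta_j\,b\Bigl(\frac{|x|-x_j}{\delta_j}\Bigr).
$$
The terms of the sum have disjoint supports, and the $r$-th derivative of the $j$-th term is $o(\kappa_j\delta_j^{2-r})$. In case 1) it follows that $f\in C^2$ and $f''(0)=1$. In case 2) we have $\kappa_j=e^{-\sqrt j}$, so $f$ is $C^\infty$ and flat at $0$. In both cases $f''\ge\kappa/2$ if $j_0$ is large.

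Complete the graph of $f$ over $[-1,1]$ to a closed convex curve $\gamma$ that is invariant under the symmetry $\Sigma:x^1\mapsto-x^1$ and is smooth with positive curvature outside $a$. Since $f(x_j)=f_0(x_j)$ and $f'(x_j)=t_j$, the broken line $a_{j_0}a_{j_0+1}\dots$ is a spherical billiard trajectory inside $\gamma$.

For $n>3$, rotate $\gamma$ about its axis of symmetry. Near $a$ the resulting hypersurface is the graph of $f(|y|)$, $y\in\R^{n-2}$. The Hessian of this function has eigenvalues $f''(|y|)$ and $f'(|y|)/|y|$, and both tend to $f''(0)$ as $y\to0$. So the hypersurface has the smoothness and curvature required in the theorem. The original three-dimensional subspace contains the normals to the new cone at its points, and hence is preserved by the billiard. It is therefore enough to treat $n=3$.

\subsection{Two limits of one sequence of trajectories}

Let $u\in\R$ be the spherical arc length on the universal cover of $\gamma$, chosen so that $u(a)=0$ and $u(a_j)\uparrow0$. Fix $j\ge j_0$ with $u(a_j)>-1$. Let $\xi_*$ be the initial condition at $a_j$ directed towards $a_{j+1}$.

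For an initial condition $\xi$ on $\gamma$ close to $\xi_*$, let $u_0(\xi)<u_1(\xi)<\cdots$ be the coordinates of the successive reflection points of the spherical billiard. Here $u_0$ is close to $u(a_j)$, and the increments are less than the length of $\gamma$. Each $u_i$ is continuous, and $u_i(\xi_*)<0$ for all $i$.

The spherical billiard map preserves a finite area, so its recurrent points are dense by Poincar\'e's theorem. For a recurrent $\xi$ the increments $u_{i+1}-u_i$ do not tend to zero, and hence $u_i(\xi)\to\infty$. By the intermediate value theorem, every connected neighborhood of $\xi_*$ contains a point $\xi$ with $u_i(\xi)=0$ for some $i$.

We obtain unit speed spherical trajectories $c_\nu:[0,L_\nu]\to\overline D$ whose initial conditions tend to $\xi_*$ and which satisfy $c_\nu(L_\nu)=a$. A geodesic segment is no longer than the boundary arc it subtends, so $L_\nu<1$. Passing to a subsequence, we may assume that $L_\nu\to L\in(0,1]$. By symmetry, $c_\nu$ continues after the reflection at $a$ as
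$$
c_\nu(L_\nu+t)=\Sigma c_\nu(L_\nu-t).
$$
By Section 2.1, the curve $c_\nu(t)/\cos(t-L_\nu)$, $0\le t\le2L_\nu$, is a piece of a trajectory inside the cone, with $R=1$ and $\alpha=\frac\pi2+L_\nu-t$. Its first chord $l_\nu$ and its last chord $l'_\nu$ converge to chords $l,l'\in\Psi$, where $l'$ is $\Sigma l$ with the opposite orientation. Every continuous first integral takes equal values at $l_\nu$ and $l_\nu'$, and therefore at $l$ and $l'$.

It remains to check that $l$ and $l'$ lie on different trajectories. The chords $\mu^i(l)$, $i\ge0$, project to the segments $a_{j+i}a_{j+i+1}$ and so lie in $\{x^1>0\}$, whereas $l'$ lies in $\{x^1<0\}$. The chords that precede $l$ have parameters greater than $\frac\pi2+L$, whereas $l'$ ends at the parameter $\frac\pi2-L$. So $l'$ does not belong to $[l]$, and Theorem \ref{th:ex} follows.

\section{Billiards inside Arbitrary Cones}

In this section $K$ is any $C^k$ cone, $2\le k\le\infty$, and we prove Theorem \ref{th:all}. As in \cite{MY1}, the integrals are obtained by lifting functions of the last line of a trajectory.

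\subsection{Regular trajectories}

Let $\mathcal W\subset E$ be the conic set of last lines of regular trajectories, and let $P:\Psi_{\rm reg}\to\mathcal W$ send a chord to the last line of its trajectory. The fibers of $P$ are the regular trajectories.

\begin{lemma}\label{lem:reg}
1) The sets $\Psi_{\rm reg}$ and $\mathcal W$ are open, and $P$ is a symplectic local diffeomorphism of class $C^{k-1}$.

2) The set $\Psi\setminus\Psi_{\rm reg}$ has measure zero.

3) Let $h$ be a smooth function on $\mathcal W$ that vanishes outside a conic set $C\subset\mathcal W$ which is compact modulo dilations. Then $h\circ P$, extended by zero, is a first integral of class $C^{k-1}$ on $\Psi$.
\end{lemma}

\begin{proof}
A trajectory is regular exactly when its radial projection extends to a spherical trajectory on $[0,\pi]$ that has both ends in $D$ and meets $\Gamma$ only in finitely many transversal reflections.

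1) This condition is stable under small perturbations. The number of chords is locally constant, and their lines and intervals $J(l)$ vary continuously. Locally $P$ is a power of $\mu$.

2) We follow the classical argument \cite[Chapter 6]{CFS}. The oriented great circles tangent to $\Gamma$ are the $C^1$ image of a manifold of dimension $2m-3$ in a manifold of dimension $2m-2$. So they form a null set. The spherical billiard map preserves a finite measure, and therefore almost every orbit has only transversal reflections. By Poincar\'e recurrence, almost every orbit also has infinite length in both directions.

Fix $\alpha$. On each such orbit only countably many initial points reach $\Gamma$ at time $-\alpha$ or $\pi-\alpha$. By Fubini's theorem, almost every point of $E\cong\Psi_\alpha$ gives a regular trajectory. Countably many of the sets $\Psi_\alpha$ cover $\Psi$.

3) It suffices to show that $P^{-1}(C)$ is closed in $\Psi$. Let $l_\nu\in P^{-1}(C)$ converge to $l$ in some $\Psi_\alpha$. Since $R$ is an integral, a subsequence of $P(l_\nu)$ converges to a point of $C$. By the continuity noted in 1), along a further subsequence the lines and intervals of $l_\nu$ converge to those of a chord $l_*\in P^{-1}(C)$. Then $l$ and $l_*$ have the same line, and $\alpha\in J(l)\cap\overline{J(l_*)}$. Hence $l=l_*$.
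\end{proof}

\subsection{Construction of the integrals}

The manifold $\Psi$ has a countable atlas. So for any sequence of $C^{k-1}$ vector functions on $\Psi$ there are weights $\varepsilon_j>0$ for which the weighted sum converges locally in $C^{k-1}$. The weights below are chosen in this way. On $\mathcal W$ we use the coordinates $(x,p)$ from the proof of Lemma \ref{lem:cut}.

1. Take a locally finite smooth partition of unity $\{\rho_j\}$ on $\mathcal W$, homogeneous of degree zero, with supports compact modulo dilations. Put
$$
\mathcal I=\sum_j\varepsilon_j\,h_j\circ P,\qquad h_j(x,p)=\rho_j(x,p)\,\bigl(|p|\,x,\ p\bigr)\in\R^{2m}.
$$
By Lemma \ref{lem:reg}, this is a $C^{k-1}$ first integral that vanishes outside $\Psi_{\rm reg}$. On $\Psi_{\rm reg}$ it is the composition of $P$ with the map
$$
(x,p)\mapsto(u,w)=\rho(x,p)\,\bigl(|p|\,x,\ p\bigr),\qquad \rho=\sum_j\varepsilon_j\rho_j>0 .
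$$
This map has no zeros, and it has the smooth left inverse $x=u/|w|$, $p=w/\rho(x,w)$. So it is injective and has rank $2m=2n-2$.

2. By Vitali's covering theorem, there are disjoint closed balls $U_j\subset\mathcal W\subset\R^{2m}$ that cover almost all of $\mathcal W$. If $U_j$ has center $(\bar x,\bar p)$ and radius $r$, put
$$
t_i=\frac{(x_i-\bar x_i)^2+(p_i-\bar p_i)^2}{r^2},\qquad t=t_1+\dots+t_m,\qquad
h_{ij}=t_i\,e^{-1/(1-t)}\quad(t<1),
$$
and extend $h_{ij}$ by zero. All the functions $h_{ij}$ are in involution: for fixed $j$ they are functions of the commuting quantities $t_i$, and for different $j$ their supports are disjoint.

The Jacobian of $(h_{1j},\dots,h_{mj})$ with respect to $(t_1,\dots,t_m)$ equals
$$
e^{-m/(1-t)}\Bigl(1-\frac t{(1-t)^2}\Bigr),
$$
and it vanishes for only one value of $t\in[0,1)$. The differentials $dt_i$ are independent wherever all $t_i$ are positive. So $h_{1j},\dots,h_{mj}$ are independent on an open subset of $U_j$ of full measure. By Lemma \ref{lem:reg}, the functions
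$$
H_i=\sum_j\varepsilon_j\,h_{ij}\circ P,\qquad i=1,\dots,n-1,
$$
are $C^{k-1}$ first integrals in involution, independent on an open subset of $\Psi$ of full measure. This establishes Theorem \ref{th:all}.

\end{document}
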